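\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\IK}{\mathbb K}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\oT}{\overline T}

\begin{document}

\title[Resolution except for finitely many singularities]
{Resolution except for a finite list of singularities\\ in up to nine variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a reduced variety of dimension at most eight in characteristic zero. We show that a sequence of blowings-up with smooth centres, avoiding the normal crossings locus, transforms $X$ to a variety whose singularities belong to a fixed finite list, up to \'etale isomorphism. This was known in dimension at most four. Up to dimension seven, the list consists only of products of group-circulant singularities and their neighbours, for which we give normal forms. The same holds in every dimension if we preserve normal crossings of order at most six.
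\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Koll\'ar \cite{Ko} asked which singularities have to be admitted if a variety is to be desingularized without modifying its normal crossings points. For surfaces, the pinch point is enough \cite{BM12}. For threefolds, Bierstone, Lairez and Milman \cite[Thm.\,1.3]{BLM} reach a list of seven normal forms by smooth blowings-up. Belotto da Silva, Bierstone and Ronzon Lavie \cite{BBR} obtain a finite list in dimension four, and in every dimension if only normal crossings of order at most three are preserved. In this article, we reach dimension eight and order six.

Varieties are of finite type over an algebraically closed field $\IK$ of characteristic zero. A point of $X$ is \emph{normal crossings of order} $k$ (nc$k$) if $X$ is given there by $x_1\cdots x_k=0$ in \'etale coordinates of a smooth variety. The set of all normal crossings points is denoted $X^{\nc}$. As in \cite{BLM,BB}, a blowing-up of $X$ is \emph{admissible} if its centre is a smooth subvariety of $X$ having simple normal crossings (snc) with the exceptional divisor $E$, in a local smooth embedding variety. We keep the same letters for the transforms of $X$, $E$, etc.

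Our normal forms are norms from certain Kummer extensions. Let $\cO$ be the henselian local ring of a smooth variety at a point, and let $w_1,\dots,w_r$ be part of a coordinate system.

\begin{definition}\label{def:alg}
Let $\mu,\mu'$ denote products of the $w_i$ over disjoint nonempty sets of indices. A \emph{standard algebra} is a free $\cO$-algebra $B$ of one of the following two kinds.
\begin{enumerate}
\item \emph{Cyclic}, of degree $e\geq1$. Here $a=\mu^{1/e}$, and $B$ has basis $1,a,\dots,a^{e-1}$. (If $e=1$, then $B=\cO$.)
\item \emph{Mixed}, of degree $e=2h-\ep\ep'\in\{4,5,6,7\}$, where $h$ is an integer and $\ep,\ep'\in\{0,1\}$. Here $a=(\mu^2\mu'^{\ep})^{1/e}$ and $b=(\mu^{\ep'}\mu'^h)^{1/e}$, so that
\[
a^h=\mu b^{\ep},\qquad b^2=\mu'a^{\ep'}.
\]
The basis consists of the $a^i$ and $a^ib$, $0\leq i<h$, with $a^{h-1}b$ omitted if $\ep\ep'=1$.
\end{enumerate}
We call $\mu$ (and $\mu'$) the \emph{parameters} of $B$, and write $\Nm: B\to\cO$ for the norm.
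\end{definition}

\begin{definition}\label{def:std}
A \emph{factor} is a polynomial $\Nm(s)$, where $s$ is an element
\begin{equation}\label{eq:s}
s=s_0+\sum_{\psi\in\Psi}x_\psi\psi
\end{equation}
of a standard algebra, of the following form. The term $s_0$ is $0$, or a basis monomial other than $1$, or a binomial $a^jb+a^i$ with $0\leq j<i<h$ and $(h,j,i)\neq(4,0,2)$. The set $\Psi$ comprises the basis monomials that are not divisible, as monomials in $a,b$, by a monomial of $s_0$. The $x_\psi$ are further coordinates. The factor is \emph{circulant} if $s_0=0$, and \emph{degenerate} otherwise.

A \emph{standard singularity} is defined by a product of factors with disjoint sets of variables $x_\psi$, where at most one factor is mixed, and a mixed factor of degree $7$ occurs only by itself. Its number of \emph{sheets} is the sum of the degrees. An \emph{exceptional singularity} is defined by
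\begin{equation}\label{eq:exc}
\Nm(x_0+x_1a+a^2+b+\gamma a^3)=0,
\end{equation}
where the algebra is mixed of degree $7$, and $\gamma$ is a monomial (perhaps $1$) in coordinates that do not occur in $\mu\mu'x_0x_1$. We use the same terms for a pair $(X,E)$ if the components of $E$ at the point are the $(w_i=0)$, $i=1,\dots,r$.
\end{definition}

Products of factors of degree $1$ are normal crossings. Here are some other factors.
\medskip

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
algebra & $s$ & singularity\\ \hline
$a^2=w$ & $x_0+x_1a$ & pinch point\\
$a^3=w$ & $x_0+x_1a+x_2a^2$ & cyclic point cp3 of \cite{BLM}\\
$a^3=w$ & $x_0+x_1a+a^2$ & degenerate pinch point\\
$a^2=w_1,\ b^2=w_2$ & $x_0+a+b$ & $(w_1-w_2)^2-2(w_1+w_2)x_0^2+x_0^4$
\end{tabular}
\end{center}
\medskip

\noindent
Circulant factors are group-circulant singularities in the sense of \cite{BB}. Up to a product with a smooth variety, every standard singularity occurs in arbitrarily small neighbourhoods of a product of circulant factors, by Lemma \ref{lem:nf} below.

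\begin{theorem}\label{thm:main}
For each $d\leq8$, there is a finite list $\cS_d$ of hypersurface singularities with the following property. Every reduced variety $X$ of pure dimension $d$ admits a composite $\sigma:X'\to X$ of finitely many admissible blowings-up, such that
\begin{enumerate}
\item[(a)] every germ of $X'$ is \'etale isomorphic to a member of $\cS_d$;
\item[(b)] $\sigma$ is an isomorphism over $X^{\nc}$.
\end{enumerate}
If $d\leq7$, we can take $\cS_d$ to be the standard singularities in $d+1$ variables with at most $d+1$ sheets. If $d=8$, we add the exceptional singularities with $\deg\gamma$ bounded by an absolute constant.
\end{theorem}

\begin{theorem}\label{thm:six}
Let $X$ be a reduced variety of any pure dimension.
\begin{enumerate}
\item There is a composite $\sigma:X'\to X$ of admissible blowings-up which is an isomorphism over the normal crossings points of order at most $6$, such that $X'$ has only standard singularities with at most $6$ sheets.
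\item Suppose that $X$ is a hypersurface in a smooth variety, and that $E$ is an snc divisor containing no component of $X$. Then there is a composite of admissible blowings-up which makes $(X,E)$ standard with at most $6$ sheets at every point of $X$, and which is an isomorphism over all points where this already holds.
\end{enumerate}
\end{theorem}

\begin{remarks}\label{rem:compare}
(1) In arbitrary dimension, normal crossings can be preserved by a stack-theoretic resolution using weighted blowings-up \cite{BB,Wl,AT,BBB}. The resulting varieties are locally finite quotients of normal crossings, and need not be hypersurfaces. Belotto da Silva and Bierstone \cite[\S1.3]{BB} also obtain group-circulant normal form along the stratum of highest order by smooth blowings-up. They point out that the method of \cite{BBR} for the neighbouring singularities is insufficient already in dimension five, and raise the problem of explicit formulas in higher dimension \cite[\S1.1]{BB}.

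(2) Theorem \ref{thm:main} is the statement of \cite[Conj.\,1.5]{BBR} for algebraic varieties of dimension $\leq8$, with admissibility understood as in \cite{BLM,BB}. The definition in \cite{BBR} also asks that the Hilbert--Samuel function be locally constant on each centre. We do not obtain this. Nor do we claim that our sequence is functorial, or that $\cS_d$ is the smallest possible list.
\end{remarks}

\begin{remark}\label{rem:nine}
\emph{Dimension nine.} We do not treat $d\geq9$, where a single circulant point can have infinitely many nonisomorphic neighbours. Take two circulant factors for the algebra $a^2=w_1$, $b^2=w_2$. Their product has ten variables, and its neighbours include (up to a smooth factor) the germs of
\[
\Nm(x+a+b)\,\Nm(y+a+\beta b)=0
\]
at $w=x=y=0$, $\beta=\beta_0\neq0$. The two components have reduced tangent cones $w_1=w_2$ and $w_1=\beta_0^2w_2$. Their singular loci have components $(w_1=w_2-x^2=0)$ and $(w_1=\beta^2w_2-y^2=0)$, whose union has tangent space $w_1=0$. We get $w_2=0$ in the same way. So the germ determines the cross-ratio $\beta_0^2$ up to finitely many possibilities. In particular, covering $X'$ by finitely many model equations does not by itself give conclusion (a).
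\end{remark}

\subsection{Limits of standard singularities}
We follow the strategy of \cite{BLM,BBR}: treat one stratum at a time, and clean up its limit points without modifying what has already been achieved. The new ingredient is Theorem \ref{thm:limit}, which does this for strata of \emph{neighbours} of circulant points as well as for strata of normal crossings. It rests on the fact that $s$ matters only up to a unit of $B$. This removes superfluous coefficients and leaves weighted homogeneous normal forms (Section \ref{sec:std}). Their weights determine valuations along the boundary of a stratum, and we clean by blowing up the centres of these valuations (Section \ref{sec:limits}). Theorems \ref{thm:main} and \ref{thm:six} are proved in Section \ref{sec:proof}.

We use the following forms of resolution of singularities.
\begin{enumerate}
\item[(R1)] A reduced variety can be made smooth by admissible blowings-up over its singular locus. An ideal on a smooth variety with an snc divisor can be principalized by admissible blowings-up over its cosupport \cite{BM97,BM08}.
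\item[(R2)] An irreducible closed subvariety $C\subset X$ can be made smooth and snc with $E$, by admissible blowings-up whose centres lie in the strict transforms of $C$ and avoid the points where this already holds.
\end{enumerate}
Statement (R2) is desingularization preserving stable simple normal crossings \cite{BV}, applied to $C$ and the components of $E$ that do not contain $C$, inside the intersection of those that do.

\section{Standard singularities}\label{sec:std}

In Sections \ref{sec:std} and \ref{sec:limits}, $X=(f=0)$ is a reduced hypersurface in a smooth variety $Z$ with an snc divisor $E$, and $N$ is a sufficiently divisible integer.

\subsection{An intrinsic description}\label{subsec:intrinsic}
Let $\xi\in X$, let $\cO$ be the henselization of $\cO_{Z,\xi}$, and let $E_i=(w_i=0)$, $i=1,\dots,r$, be the components of $E$ at $\xi$. For a lattice $\IZ^r\subset\Lambda\subset\frac1N\IZ^r$, let $B_\Lambda\subset\cO[w^{1/N}]$ be the algebra with basis $w^\alpha$, $\alpha\in\Lambda\cap[0,1)^r$. Derivations tangent to $E$ extend to $B_\Lambda$. We say that $\xi$ is \emph{versal} if $f$ is a unit times $\prod_l\Nm(s_l)$, with nonunits $s_l\in B_{\Lambda_l}$, and the map
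\[
\mathrm{Der}(-\log E)\longrightarrow\bigoplus_l B_{\Lambda_l}/(s_l),\qquad \partial\mapsto(\partial s_l),
\]
is surjective.

In this case, the coefficient of $1$ in each $s_l$ is a coordinate independent of $w$. So the conjugates of the $s_l$ define smooth hypersurfaces, which are the irreducible components of the pullback of $X$ to $\cO[w^{1/N}]$. We call them the \emph{sheets}. Multiplication of $w_i^{1/N}$ by a fixed primitive $N$th root of unity induces a permutation $g_i$ of the sheets. The $g_i$ commute, and we write them additively. The $s_l$ correspond to the orbits, and the $\Lambda_l$ are dual to the stabilizers. Hence $\Lambda_l$ and the ideal $(s_l)$ depend only on $(X,E)$.

The algebra of an orbit is cyclic if and only if the nontrivial restrictions of the $g_i$ to the orbit are all equal. It is mixed if and only if they take two values $g,g'$ with defining relations $hg=\ep'g'$, $2g'=\ep g$. Up to an automorphism of the group, the mixed pairs are the bases of $(\IZ/2)^2$ and
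\begin{equation}\label{eq:pairs}
\{1,2\}\ \text{ in }\IZ/e\ \ (4\leq e\leq7),\qquad \{1,3\},\ \{2,3\}\ \text{ in }\IZ/6.
\end{equation}
(Abelian covers with two generators are studied in general in \cite{To}.)

We call $\xi$ \emph{good} if it is versal and its algebras are as in Definition \ref{def:std}. This is an open condition. Indeed, surjectivity is open, and a standard algebra decomposes into cyclic algebras wherever one of its parameters is nonzero.

The fibre of a standard algebra at $\xi$ is $R=\IK[a]/(a^e)$, or $R=\IK[a,b]/(a^h,b^2)$, or the quotient of the latter by $a^{h-1}b$.

\begin{lemma}\label{lem:J}
Let $s\in R$, and let $J$ be the smallest monomial ideal containing $s$. Then either $J=sR$ is zero or generated by one monomial, or $J=(a^jb,a^i)$ with $j<i<h$. In the latter case, $J=sR+\IK a^i$, unless $(h,j,i)=(4,0,2)$, when $J=sR+\IK a^2+\IK a^3$.
\end{lemma}

\begin{proof}
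Only the last sentence needs proof. Up to a unit, $s=a^j(b+Pa^{i-j})$, where $P=P(a)$ is a unit. Multiplying by $b-Pa^{i-j}$, we get $a^{2i-j}\in sR$. So $J/sR$ is spanned by the $a^l$ with $i\leq l<\min(h,2i-j)$. There is more than one such $l$ only if $h\geq i+2\geq j+4$.
\end{proof}

\begin{lemma}\label{lem:nf}
A point is good if and only if $(X,E)$ is standard there, or is exceptional with $\gamma$ equal to $1$ or to a coordinate other than the $w_i$.
\end{lemma}

\begin{proof}
Let $s\in B$ be one of the $s_l$ at a good point. Let $\Psi$ be the set of basis monomials outside $J$, and let $\Psi'$ be $\Psi$ together with the extra powers of $a$ in Lemma \ref{lem:J}, if any. If $J\neq0$, let $t$ be its generator, or $t=a^jb$ if there are two generators. By Nakayama's lemma,
\begin{equation}\label{eq:nak}
B=sB+\textstyle\sum_{\psi\in\Psi'}\cO\psi .
\end{equation}
So some multiple of $s$ lies in $t+\sum_{\Psi'}\cO\psi$. The multiplier is a unit, because $t$ is a minimal generator of $J$. We can therefore assume that $s$ has the form \eqref{eq:s}, where the $x_\psi$ vanish at $\xi$ and
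\begin{equation}\label{eq:s0}
s_0=0,\quad t,\quad a^jb+\beta a^i\quad\text{or}\quad b+\beta a^2+\gamma a^3,
\end{equation}
with $\beta$ a unit. After multiplying the $w_i$ and the $s_l$ by units, $\beta=1$, and also $\gamma=1$ if $\gamma$ is a unit.

The derivations $w_i\partial/\partial w_i$ send $s$ into $J$ in the fibre. Versality therefore implies that the $w_i$ and all the $x_\psi$ are part of a coordinate system. If $s_0=a^jb+a^i$ and $w$ is a variable of $\mu$ or $\mu'$, then the two monomials have different exponents in $w$, so that
\begin{equation}\label{eq:euler}
w\,\partial s/\partial w\equiv c\,a^i \pmod{sB+\textstyle\sum_\Psi\cO\psi},\qquad c\in\IK^*.
\end{equation}
For \eqref{eq:exc}, the two derivations of this kind span $a^2$ and $\gamma a^3$ in the same way. So in the last case of \eqref{eq:s0}, if $\gamma(\xi)=0$, versality means that $(w,x,\gamma)$ is part of a coordinate system. These computations also prove the converse.
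\end{proof}

\subsection{Singularities in a neighbourhood of a standard point}\label{subsec:rank}
A degenerate mixed factor is called \emph{induced} if $s_0=a^i$ and $\ep'=0$, or if $s_0=b$ and $\ep=0$. Otherwise it is called \emph{rigid}. For an induced factor, rename the generators $t,c$ and the parameters $\nu,\nu'$ so that
\begin{equation}\label{eq:induced}
s_0=t^i,\qquad t^n=\nu c^\eta,\qquad c^{e/n}=\nu',\qquad i<n,\quad \eta\in\{0,1\}.
\end{equation}
Then $s$ is monic of degree $i$ in $t$ over $\cO[c]$. At a point where $x=\nu=0$, $\nu'\neq0$, the factor decomposes into $e/n$ cyclic factors of degree $n$, each with $s_0=t^i$.

Each degenerate factor has one or two \emph{conditions}: the monomial $\mu$ if it is cyclic, $\nu$ if it is induced, and both $\mu$ and $\mu'$ if it is rigid. We regard \eqref{eq:exc} as a rigid factor. The \emph{mass} of a condition is the degree of its factor.

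We select sets $I_1,I_2,\dots$ of components of $E$ at $\xi$ as follows. At step $l$, the \emph{size} of $E_i$ is the pair
\[
(\text{total mass of the remaining conditions divisible by }w_i,\ \ \#\{\text{sheets moved by }g_i\}).
\]
Let $\tau_l$ be the largest size, in lexicographic order, and let $I_l$ be the set of all $i$ that attain it. Discard the conditions divisible by some $w_i$, $i\in I_l$. Stop when no condition remains. Put $I(\xi)=\bigcup I_l$, and define the \emph{rank}
\[
\rho(\xi)=(k,\,m,\,\delta,\,\tau_1,|I_1|,\,\tau_2,|I_2|,\dots).
\]
Here $k$ is the number of sheets, $m$ is the number of variables $x_\psi$, and $\delta$ is the number ($0$ or $1$) of rigid factors. Ranks are ordered lexicographically. They take finitely many values if $k$ and $\dim Z$ are bounded. Note that $I(\xi)=\emptyset$ if and only if all factors are circulant.

\begin{lemma}\label{lem:rank}
Let $\xi$ be a standard point with no mixed factor of degree $7$. Then $\rho(\xi')\leq\rho(\xi)$ for $\xi'$ near $\xi$, with equality if and only if all $x_\psi$ and all $w_i$, $i\in I(\xi)$, vanish at $\xi'$.
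\end{lemma}

\begin{proof}
We first show that $(k,m,\delta)$ does not increase, and is unchanged exactly where $x$ and all conditions vanish. Clearly $k$ does not increase. Suppose that it is unchanged, so that each $s$ is nilpotent in the fibre of its algebra at $\xi'$. We consider the contribution of each factor to $m(\xi')$.

A circulant factor contributes at most $e$, with equality if and only if its variables $x_\psi$ vanish. For a degenerate factor, $s$ is nonzero in the fibre, so some parameter vanishes at $\xi'$. If all its parameters vanish, then the ideal $J$ at $\xi'$ contains that at $\xi$, strictly unless the $x_\psi$ vanish.

There remains a degenerate mixed factor with exactly one vanishing parameter. The algebra decomposes into cyclic algebras, and the contribution is the dimension of the fibre of $B/(s)$. This fibre is spanned by $\Psi$. For a monomial $s_0$, this is \eqref{eq:nak}. For a binomial, use also \eqref{eq:euler} with $w(\xi')=0$, noting that $w\partial/\partial w$ preserves every ideal in the fibre of a cyclic algebra. So the contribution does not increase, and $\delta$ drops if the factor is rigid.

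Suppose that the factor is induced. If $\nu(\xi')=0$, the contribution is unchanged exactly when the $x_\psi$ vanish. If $\nu(\xi')\neq0$, then $\eta=1$, since otherwise $s$ would vanish at $n>i$ values of $t$. The fibre is then $\IK[t]/(t^e)$, and $s$ has order at most $i<|\Psi|$. This proves the assertion about $(k,m,\delta)$.

Where $(k,m,\delta)$ is unchanged, so are the sizes of the components through $\xi'$ at step $1$. Hence $(\tau_1,|I_1|)$ does not increase, and it is unchanged exactly when all components in $I_1$ contain $\xi'$. In that case the same conditions are discarded, and we repeat the argument. Finally, every condition vanishes where the $w_i$, $i\in I(\xi)$, vanish.
\end{proof}

\begin{lemma}\label{lem:seven}
Let $\xi$ be standard or exceptional, with a mixed factor of degree $7$. Then all nearby points outside $(x=\mu=\mu'=0)$ are good. On $(\mu=\mu'=0)$, we have $m\leq m(\xi)$, with equality if and only if $x=0$.
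\end{lemma}

\begin{proof}
The second assertion follows by comparing the ideals $J$, as above. For the first, we need only consider \eqref{eq:exc}. The derivations give $1,a,a^2$ modulo $s$, and also $a^3$ where $\gamma\neq0$; this suffices where $\gamma\ne0$. Where $\gamma=0$, put $P=a^2+x_1a+x_0$. The fibre of $B/(s)$ is a quotient of $\IK[a]/(a^4+\mu P,\ P^2-\mu'a)$. The difference of the two relations is
\[
2x_1a^3+(x_1^2+2x_0-\mu)a^2+(2x_0x_1-\mu x_1-\mu')a+x_0(x_0-\mu).
\]
This is nonzero unless $x_0=x_1=\mu=\mu'=0$. So elsewhere the fibre is spanned by $1,a,a^2$.
\end{proof}

\section{Limits of standard singularities}\label{sec:limits}

Let $Q\subset U\subset X$, where $Q$ is closed in $X$, $U$ is open, and all points of $U\setminus Q$ are good. A \emph{stratum} is a connected closed subset $T$ of $U\setminus Q$ which is given near each of its points $\xi$ by $x=0$, $w_i=0$, $i\in I(\xi)$. The set $I=I(\xi)$ and the rank are constant on $T$. The \emph{factors of $T$} are the factors at a general point of $T$. We identify them with the orbits of the group $G$ generated by the $g_i$, $i\in I$.

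\begin{theorem}\label{thm:limit}
Let $T$ be a stratum with $k$ sheets. Assume one of the following:
\begin{enumerate}
\item[(i)] $k\leq6$;
\item[(ii)] $k=7$, and either $I\neq\emptyset$ or $\dim T\leq2$;
\item[(iii)] $I=\emptyset$ and $\dim T\leq1$;
\item[(iv)] $|I|=1$, and the permutations $g_D$ of \S\ref{subsec:monod} all belong to $G$.
\end{enumerate}
Then there is a finite sequence of admissible blowings-up with centres over $\oT\setminus U$, after which every point of $\oT\setminus U$ is standard (or exceptional, if the points of $T$ are exceptional) and has the same rank as $T$. At such a point, $\oT$ is given by $x=0$, $w_i=0$, $i\in I$.

In case \emph{(iv)}, and also if $T$ has a mixed factor of degree $7$, the new components of $E$ through these points act trivially on the sheets.
\end{theorem}

We work in the complement of $Q$. By (R2) and (R1), we can assume that $\oT$ is smooth and snc with $E$, and that $\partial T:=\oT\setminus U$ is a union of components of the divisor traced on $\oT$ by the $E_j$, $j\notin I$. These are the \emph{boundary} components, and the other components of this divisor are \emph{interior}. A \emph{face} is a connected component of an intersection of components of either kind. This situation is preserved by admissible blowings-up with centres in $\partial T$.

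\subsection{Splitting at the boundary}\label{subsec:split}
Let $\xi\in\partial T$. Choose coordinates $(u,v,w,y)$ at $\xi$ in which $E$ is a union of coordinate hyperplanes, $w=(w_i)_{i\in I}$, $\oT=(w=y=0)$, and the boundary components are $D=(u_D=0)$. We also write $u$ for $\prod u_D$. Let $A$ be the henselian local ring of $\oT$ at $\xi$, and let $H$ be the henselization of $A[1/u][w,y]$ along $(w,y)$. We will use Eisenstein's estimate:
\begin{enumerate}
\item[(E)] For each element of $H\subset A[1/u][[w,y]]$, there is a constant $C$ such that its coefficients of degree $n$ lie in $u^{-C(n+1)}A$.
\end{enumerate}
This follows by solving recursively a polynomial system over $A[1/u]$ with invertible Jacobian.

For normal crossings strata, the following lemma together with (E) is a form of the splitting theorem \cite[Thm.\,1.1]{BB}.

\begin{lemma}\label{lem:split}
In $H$, $f$ is a unit times a product of norms $\Nm(s)$, $s\in B_\Lambda\otimes H$, where
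\[
s=s_0+\sum_{\psi\in\Psi}x_\psi\psi .
\]
The conjugates of the elements $s$ define the sheets along $T$. The $\psi$ are monomials in distinct classes of $\Lambda$ modulo integral exponents. The term $s_0$ is as in \eqref{eq:s0}, where $\beta\in H^*$, $\gamma\in H$, and $t,a,b$ are monomials with exponents in $\Lambda$. The $w_i$ and the $x_\psi$ generate the ideal $(w,y)H$, and their linear parts are independent.
\end{lemma}

\begin{proof}
Adjoin $N$th roots of the equations of all components of $E$ at $\xi$. Let $\Gamma$ be the Galois group, and denote the resulting objects by a tilde; in particular, $\tilde T=\mathrm{Spec}\,\tilde A[1/u]$ is reduced. \'Etale locally along $\tilde T$, the hypersurface $\tilde X$ is a union of $k$ smooth sheets containing $\tilde T$. So its normalization restricts to a finite \'etale cover of $\tilde T$. By Abhyankar's lemma \cite[Exp.\,XIII,\,\S5]{SGA}, this cover is trivial if $N$ is sufficiently divisible. Since $\tilde H$ is henselian along $\tilde T$, the normalization has $k$ components over $\tilde H$, each embedded as a smooth divisor. These divisors are principal, since $\mathrm{Pic}\,\tilde H=\mathrm{Pic}\,\tilde A[1/u]=0$.

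Let $s$ be an equation of one of them, with stabilizer $\Gamma_s$. The group $\tilde H^*$ is the product of $\IK^*$, the free group of monomials in the $u_D^{1/N}$, and a uniquely divisible group. The cocycle $g(s)/s$ has trivial monomial part, and its divisible part is a coboundary. So we can assume that $\Gamma_s$ acts on $s$ by a character. Consider a point of $\tilde T$ on all the interior components through $\xi$. There the sheet has an equation invariant under the elements of $\Gamma_s$ that fix the $u_D^{1/N}$. Hence the character is trivial on these elements, and it can be cancelled by a monomial in the $u_D^{1/N}$. Then $s\in\tilde H^{\Gamma_s}=B_\Lambda\otimes H$.

At the points of $T$, the ideals $J$ are generated by monomials whose exponents are constant along $T$ and along each interior component. So they come from one monomial ideal $J$ of $B_\Lambda\otimes A[1/u]$. It is spanned by basis monomials and contains the restriction of $s$. Let $\Psi$ comprise the other basis monomials. Then \eqref{eq:nak} holds over $H$, because it holds in every fibre over $T$. We conclude as in Lemma \ref{lem:nf}. The last assertion follows from versality, since the total number of the $x_\psi$ is $m$.
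\end{proof}

We call such an expression for $f$ a \emph{chart}. A chart is defined along an \'etale neighbourhood of $\xi$ in $\oT$, so finitely many charts cover $\partial T$. Charts can be pulled back by later blowings-up. The \emph{orbits of a chart} are the orbits of its group $\Gamma$ on the sheets. Each of them is a union of isomorphic factors of $T$.

\subsection{Monodromy at the boundary}\label{subsec:monod}
By Lemma \ref{lem:split}, every component $D$ defines a permutation $g_D$ of the sheets. The $g_D$ of the components containing a face, together with the $g_i$, commute and are constant along the face, up to relabelling. If we blow up the face, then the permutation of the new component is the sum of these $g_D$, modulo $G$.

A substitution $w_i=u_D^{p_i}w_i'$ replaces $g_D$ by $g_D+\sum p_ig_i$. We call $p\in\IZ^I$ a \emph{lift} of $D$.

\begin{lemma}\label{lem:monod}
After blowing up faces contained in $\partial T$, we can choose a lift of each boundary component so that the following hold at every point of $\partial T$, in the variables $(u,v,w')$.
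\begin{enumerate}
\item[(a)] The algebras $B_\Lambda$ are standard. After multiplication by monomials in the $u_D$, the $s_0$ and the $\psi$ are those of a standard or exceptional normal form with the same $(k,m,\delta)$ as $T$, apart from the coefficients $\beta,\gamma$.
\item[(b)] In this normal form, every boundary component has size less than $\tau_l$ at each step $l$.
\item[(c)] If $\beta$ occurs, it has order $0$ along each boundary component.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (iii), there is nothing to prove. In case (iv), choose lifts that make every boundary permutation trivial. So we assume that $k\leq7$. A face on which the algebras are not standard lies in $\partial T$, because points of $T$ are good.
\medskip

\noindent
\emph{Step 1. The case $I=\emptyset$.} We only have to make the algebras standard. Suppose that $k\leq6$. By \eqref{eq:pairs}, it is enough to remove the following \emph{bad} faces:
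\begin{itemize}
\item pairs with opposite actions of order $\geq3$ on some orbit;
\item triples acting on an orbit as the three involutions of $(\IZ/2)^2$;
\item pairs $\{1,-2\}$ and triples $\{1,2,3\}$ in $\IZ/6$, acting transitively;
\item triples $\{(1,1),(-1,0),(0,-1)\}$ in $(\IZ/3)^2$, acting on two orbits of size $3$.
\end{itemize}
Call a bad face \emph{null} if its sum moves at most two sheets. Every component of a bad face moves at least three sheets, so blowing up a null face removes it and creates no bad face. We remove all null faces now, and again after each blowing-up below. Up to symmetry, three kinds of bad faces remain. We treat them in the following order.

The pair $\{1,-2\}$ in $\IZ/6$ gives a new component $-1$. A new pair of the same kind would need a component $2$ meeting the centre, and this would form a null pair with $-2$. So the number of these pairs decreases.

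The pair $\{(1,1),(-1,1)\}$ in $(\IZ/3)^2$ gives a single $3$-cycle. So no pair of this or the previous kind is created.

The pair $\{(1,1),(-1,0)\}$ gives $(0,1)$. A component meeting the centre cannot be $(0,-1)$, $(-1,-1)$ or $(1,-1)$, since the corresponding bad faces have been removed. So no bad face is created.

Now let $k=7$ and $\dim T=2$. The problem is local at a double point. Orbits of size $\leq2$ can be ignored, so there are two new cases. For $\IZ/7$, the nonstandard pairs are $\{1,-1\}$, which is removed by one blowing-up, and $\{1,3\}$, which gives the standard pair $\{1,4\}$ and the opposite pair $\{4,3\}$. For orbits of sizes $4$ and $3$, at most three blowings-up ensure that one component at each double point acts trivially on the orbit of size $3$. Then we blow up, once each, the pairs $\{1,-1\}$ in $\IZ/4$. The algebras of degree $3$ stay cyclic.
\medskip

\noindent
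\emph{Step 2. Choice of a lift when $I\neq\emptyset$.} Let $D$ be a boundary component, and write $g=g_D+\sum p_ig_i$. We find a lift which satisfies (b), (c) and
\begin{enumerate}
\item[($*$)] on each factor of $T$ that it preserves, $g$ acts trivially or as some $g_i$, $i\in I$; if it interchanges two factors of degree $3$, then it has order $2$.
\end{enumerate}
If $g$ preserves a factor, it acts there as an element of $G$, so we can make it trivial there. Condition (b) holds if $u_D$ divides no condition. This is so if $g$ is trivial on every degenerate factor that it preserves. Condition (b) also holds if $g$ is a \emph{proper part} of some $g_i$, meaning that $g\neq g_i$, and $g$ agrees with $g_i$ on some factors and is trivial on the others.

\emph{Suppose that $T$ has a degenerate factor $F$ of degree $\geq4$.} Make $g$ trivial on $F$. If $F$ is mixed, we can still change the orders of $a$ and $b$ along $D$ by arbitrary integers, so we can arrange (c). There is at most one other factor $F'$ of degree $>1$, and we are done unless $g$ is nontrivial on $F'$. Take $i$ with $g_i$ nontrivial on $F'$. If $g_i$ is trivial on $F$, use it to make $g$ trivial on $F'$. Otherwise, since $F'$ has degree $2$ or $3$, either $g$ or $g+g_i$ is a proper part of $g_i$. Passing to $g+g_i$ replaces $w_i'$ by $u_Dw_i'$ in a parameter of $F$, and so preserves (c).

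In the remaining cases, (c) is vacuous, and we can adjust the primary components of $g$ separately.

\emph{Suppose that $T$ has two factors of degree $3$.} If $g$ interchanges them, we can remove its $3$-primary part. Otherwise, we can make $g$ trivial, unless every $g_i$ is $(1,1)$ in $(\IZ/3)^2$. In that case, we can make $g$ equal to $0$, $(1,0)$ or $(0,1)$, a proper part of $g_i$.

In all other cases, there is at most one factor of degree $3$ or $5$. We make $g$ trivial on it, and then adjust only the $2$-primary part.

\emph{Suppose that $T$ has a circulant factor $F'$ of degree $4$.} There is exactly one degenerate factor $F$, and all $g_i$ are nontrivial on $F$. If $F$ has degree $3$, make $g$ trivial on $F'$ as well. If $F$ has degree $2$, make $g$ trivial on $F$. We can still add any even number of the $g_i$, so we can arrange that $g$ is trivial or equal to some $g_i$ on $F'$.

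\emph{Otherwise, there remain at most three factors of degree $2$.} If $g$ permutes them nontrivially, make it trivial on the one that it preserves, if any. If not, then ($*$) holds for any choice. Since $G$ is nontrivial on each of these factors, we can make $g$ nontrivial on at most one of those that are degenerate. Suppose that we cannot do better. Choose $g$ so that the condition of this factor $F$ is discarded at the earliest possible step $l$, say by $i\in I_l$.

We claim that $w_i$ divides another condition that remains at step $l$. If not, then $g_i$ is nontrivial on at most one other degenerate factor of degree $2$, because a variable common to all three conditions would force them all to be discarded at step $1$. The condition of that factor is discarded before step $l$. So adding the $2$-primary part of $g_i$ contradicts the choice of $g$. By the claim, $\tau_1,\dots,\tau_l$ have first entry $>2$. The size of $D$ has first entry $2$ up to step $l$, and $0$ afterwards. This gives (b).
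\medskip

\noindent
\emph{Step 3. Compatibility of the lifts.} Give each boundary component a lift as in Step 2, including those created below. Call a component \emph{twisting} if it permutes nontrivially some factors of $T$ of degree $>1$. Since $k\leq7$, at most one orbit at a given point is involved. It consists of two factors of degree $2$ or $3$, or of three factors of degree $2$. We arrange that all twisting components through a point act in the same way on this orbit. This already holds on $T$.

If two components interchange two factors but act differently on their union, we blow up their intersection. The new component is not twisting. For three factors, we first separate in the same way all pairs that permute the factors in opposite senses. Then we blow up any remaining offending pair. The new component has the opposite sense, and we separate it from its twisting neighbours. In each case, the number of offending pairs decreases.

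Finally, we apply Step 1 to the factors of degree $1$. If there are both bad faces and twisting components, then $T$ has three factors of degree $1$ and two of degree $2$. In this case, any lift of a twisting component satisfies (b), (c) and ($*$). We lift each new twisting component so that it acts on the four sheets like the twisting components containing the centre.

We can now check (a), using the fact that the interior components through a boundary point also meet at a point of $T$. Orbits made of factors of degree $1$ have standard algebras, by Step 1. On an orbit which is a single factor of $T$, the boundary components introduce no new nontrivial permutation, by ($*$). On any other orbit, there are exactly two nontrivial permutations: that of the $g_i$, and that of the twisting components. By ($*$), they form a basis of $(\IZ/2)^2$ or a pair \eqref{eq:pairs}. The algebra is as in \eqref{eq:induced}, with $\nu'$ the product of the twisting variables. So degenerate factors of $T$ combine to an induced factor, and $(k,m,\delta)$ is unchanged.
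\end{proof}

\subsection{Comparison of charts}\label{subsec:compare}
We choose weights $\lambda_i>0$ for the $w_i$, $i\in I$, so that, in each degenerate factor $F$ of $T$, the term $s_0$ is homogeneous of some weight $d_F$, and all $\psi\in\Psi$ have smaller weight. (We disregard $\gamma a^3$, which has higher weight.) This is automatic for cyclic factors. For a mixed factor, positive weights realize every rational ratio $\lambda(b)/\lambda(a)$ in $(1/2,h)$. We take the ratio to be
\[
3/4,\qquad h-1/2,\qquad i-j,
\]
according as $J=(a^i)$, $(a^jb)$, $(a^jb,a^i)$. For all circulant factors, we take the same large $d_F$. Then $x_\psi$ gets the positive weight $c_\psi=d_F-\lambda(\psi)$. We scale so that the $\lambda_i$ and $d_F$ are multiples of $N$. The coordinates $u,v$ have weight $0$.

Given a chart and a factor $F$ of $T$, take the equation of a sheet in $F$, and collect its terms according to the fractional monomials $\vp$ in $w$:
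\begin{equation}\label{eq:sF}
s_F=s_{F,0}+\sum_\vp x_{F,\vp}\,\vp,\qquad x_{F,\vp}=\sum_\psi\kappa_{F,\psi}\,x_\psi .
\end{equation}
Here $s_{F,0}$ comes from $s_0$, and the second sum is over the $\psi$ whose part in $w$ is $\vp$.

Call $F$ \emph{high} if it is circulant, or if every monomial of $s_0$ has degree $\geq1$ in $w$. For such $F$, the linear part $\ell_F$ of $x_{F,1}$ in $(w,y)$ only changes by a scalar when $s_F$ is multiplied by a unit. Let $V$ be the conormal bundle of $\oT$. The product of the $\ell_F$ defines a line subbundle of a symmetric power of $V$ over $T$. By (R1), we can assume that it extends to a line subbundle over $\oT$. By Gauss's lemma, each $\ell_F$ is then a fractional monomial in the $u_D$ times a nowhere vanishing linear form. This persists after further blowings-up with centres in $\partial T$, which replace $V$ by a twist of its pullback.

Fix a boundary component $D$. We normalize \eqref{eq:sF} by a fractional power of $u_D$. If $F$ is degenerate, we ask that the coefficient of the first monomial of $s_{F,0}$ have order $0$ along $D$. If $F$ is circulant, we ask that $\ell_F$ have order $0$. Suppose that we are given rational \emph{levels} $\theta(F,\vp)$, which are constant as $F$ runs over an orbit of any chart under consideration. Put
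\begin{equation}\label{eq:hat}
\hat x_\psi=x_\psi/u_D^{n_\psi},\qquad n_\psi=\lceil\theta(F,\vp)-\ord_D\,\kappa_{F,\psi}\rceil .
\end{equation}

\begin{lemma}\label{lem:compare}
Consider two charts meeting $D$. Modulo terms of higher weight, each $\hat x'_{\psi'}$ of the second is a linear combination of the $\hat x_\psi$ of the first that have the same weight, with coefficients regular at the generic point of $D$.
\end{lemma}

\begin{proof}
Two equations of the same sheet satisfy $s'_F=rs_F$, where $r$ is a unit. Write $r$ as its restriction $r_0$ to $T$ plus terms of positive weight. Since $s_F$ has weight $\geq d_F$, we have $s_F'\equiv r_0s_F$ modulo weight $>d_F$. The normalization gives $\ord_D\,r_0=0$. So, modulo higher weight, $x'_{F,\vp}$ is $x_{F,\vp}$ times a coefficient of order $0$.

By \eqref{eq:hat}, $u_D^{-\theta}x_{F,\vp}$ is a combination of the $\hat x_\psi$ with coefficients of order in $[0,1)$. Conversely, the $\psi'$ belong to distinct characters. By Fourier inversion over the sheets of an orbit, $\hat x'_{\psi'}$ is a combination of the $u_D^{-\theta}x'_{F,\vp}$ with coefficients of order $>-1$. So the coefficients in the lemma have order $>-1$. Their orders are integers, because $\hat x$ and $\hat x'$ are defined before taking roots.
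\end{proof}

When levels are given for all $D$, we write $\hat x_\psi$ for the result of all the divisions \eqref{eq:hat}.

\subsection{Cleaning}\label{subsec:clean}
The following lemma takes the place of the cleaning lemma of \cite{BM12}.

\begin{lemma}\label{lem:clean}
Let $\partial T$ be covered by \'etale coordinate systems $(u,v,z)$ in which $\oT=(z=0)$ and $E$ is a union of coordinate hyperplanes. For each boundary component $D$ and each system meeting $D$, let $q_i=q_i(D)$ be positive integers. Assume that the monomial valuation $\nu_D$ given by
\[
\nu_D(u_D)=1,\qquad \nu_D(z_i)=q_i
\]
(and $0$ on the other coordinates) is independent of the system. Let $\nu_D^-$ be obtained by decreasing by $1$ all the $q_i$ of maximal value, and assume that $\nu_D^-(f)<\nu_D(f)$.

Then there is a sequence of admissible blowings-up over $\partial T$ which leaves $\oT$ unchanged, after which $u$, $v$ and the $z_i\prod_Du_D^{-q_i(D)}$ are coordinates along $\partial T$.
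\end{lemma}

\begin{proof}
We treat one $D$ at a time. Suppose that, after $n<\max q_i$ steps, the $z_i'=z_i/u_D^{\min(n,q_i)}$ are coordinates along $D$. The centre $C$ of $\nu_D$ is an irreducible closed subvariety lying over $D$. Near $\oT$, it is the coordinate subspace where $u_D=0$ and $z_i'=0$ for $q_i>n$.

Let $\nu^n$ be the monomial valuation with $\nu^n(z_i)=\min(n,q_i)$. The order of $X$ along $C$ is $\nu^{n+1}(f)-\nu^n(f)$. The function $n\mapsto\nu^n(f)$ is concave, being a minimum of concave functions, and its last increment is positive by hypothesis. So $C\subset X$. By (R2), we can make $C$ smooth and snc with $E$ by blowings-up away from $\oT$. Then we blow up $C$, which completes step $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We make the preparation of \S\ref{subsec:compare}, and cover $\partial T$ by finitely many charts. We call these the \emph{old} charts.
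\medskip

\noindent
(I) \emph{A lattice in the conormal bundle.} Take the levels $\theta(F,1)=\ord_D\,\ell_F$ for high $F$, and $\theta=0$ in all other cases. Call $\hat x_\psi$ an \emph{anchor} if it belongs to a high factor and $\psi$ does not involve $w$. Let $c$ exceed all the weights. Let $L$ be the locally free sheaf spanned by the linear parts of
\begin{equation}\label{eq:L}
\text{the }w_i,\qquad\text{the anchors},\qquad\text{and }\ u^{K_0(c-c_\psi)}\hat x_\psi\ \text{ for the other }\psi .
\end{equation}
The Fourier argument of Lemma \ref{lem:compare} applies to the $\ell_F$ with no error terms. So the linear parts of the anchors span a subsheaf of $V$ which is independent of the chart. After taking roots, it contains the nowhere vanishing multiple of each $\ell_F$. By Lemma \ref{lem:compare}, if $K_0$ is large, then $L$ is independent of the chart and $L\subset V$. Over $T$, we have $L=V$.

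We principalize the Fitting ideals of $V/L$ by (R1), pulling back and twisting $L$ along with $V$. A matrix over a local ring whose determinantal ideals are all invertible can be diagonalized. Applying this to $L/\langle w\rangle\subset V/\langle w\rangle$, we get local coordinates $y$ such that $L$ has basis
\[
w_i,\qquad y_j\textstyle\prod_Du_D^{r_j(D)},\qquad r_j(D)\geq0 .
\]
This property is preserved by pullback.

If the points of $T$ are exceptional, then $(\gamma=0)$ is a well-defined smooth divisor in $T$, transverse to the interior components. We make its closure smooth and snc with $E$, by (R2). Next we apply Lemma \ref{lem:monod}, which needs no blowing-up in the exceptional case. From now on, $\oT$ does not change. Lifts and normalizations refer to the present model.
\medskip

\noindent
(II) \emph{First cleaning.} For large $K$, define $\nu_D(w_i)=K$ and $\nu_D(y_j)=K-r_j(D)$. This valuation depends only on $L$ and $K$, because quadratic terms in $(w,y)$ have value $>K$. By (E), the nonlinear terms of the functions \eqref{eq:L} also have value $>K$.

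To apply Lemma \ref{lem:clean}, it is enough to show that $\nu_D^-(s_F)<\nu_D(s_F)$ for one factor $F$, since $\nu_D^-\leq\nu_D$ on all the sheets. Both valuations can be computed term by term in the expansion according to fractional monomials in $w$, and $\nu_D^-(w_i)=K-1$. So the inequality holds if $\nu_D(s_F)$ is attained by a term other than $x_{F,1}$. This is the case if $F$ is not high, since then some monomial of $s_0$ has degree $<1$, and $K$ is large. If $F$ is high, rescale so that $\ell_F$ has order $0$. Then $\nu_D(x_{F,1})\geq K$ because $\ell_F$ lies in $L$, while $\nu_D^-(x_{F,1})\leq K-1$ because $\ell_F$ has a unit coefficient. So the inequality holds in all cases.

After the blowings-up of Lemma \ref{lem:clean}, the functions \eqref{eq:L} divided by $u^K$ are coordinates along $\partial T$, together with $u,v$. (They are algebraic power series, and so are \'etale coordinates.)
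\medskip

\noindent
(III) \emph{Second cleaning.} Cover $\partial T$ by finitely many \emph{new} charts. In these, we write $s_0$ and the $\psi$ in terms of basis monomials in $(u,v,w')$, as in Lemma \ref{lem:monod}(a). We scale circulant factors so that $\ell_F$ is nowhere zero. This is possible because $\ell_F$, and hence its monomial factor, is invariant under the stabilizer of a sheet.

Fix $D$, with lift $p$. In a new chart, the equation of a sheet is $u_D^{\omega_F}s_F$, where $s_F$ is normalized as in \S\ref{subsec:compare}. The number $\omega_F$ depends only on $p$, the normal form of $F$, and the action of $g_D$ on the orbit of $F$. So it is the same for all new charts. It is also constant on the orbits of old charts, whose groups commute with $g_D$ and the $g_i$. We now use the levels
\[
\theta(F,\vp)=-\omega_F-p(\vp),\qquad\text{where } p(w^\alpha)=p\cdot\alpha .
\]
The exponents of basis monomials lie in $[0,1)$, so $\hat x_\psi=x_\psi$ in the new charts.

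For large $M$, define a monomial valuation in each chart by
\[
\nu_D(u_D)=1,\qquad\nu_D(w_i')=M\lambda_i,\qquad\nu_D(\hat x_\psi)=Mc_\psi .
\]
Put $w_i''=w_i'/u^{M\lambda_i}$ and $x_\psi''=\hat x_\psi/u^{Mc_\psi}$. By (E), a term of weight $c'>c_\psi$ in Lemma \ref{lem:compare} has value at least $Mc'-C(c'+1)$, which exceeds $Mc_\psi$. Only finitely many comparisons of charts are needed. So the $(w'',x'')$ of any chart are power series in those of any other, with coefficients regular along the boundary. In particular, $\nu_D$ is independent of the chart. By (II), it is monomial in the coordinates given by the old charts, with positive exponents $q_i$.

We check that $\nu_D^-(f)<\nu_D(f)$ in these coordinates. By \eqref{eq:hat}, every term $x_\psi\psi$ of the equation $s$ of a sheet has value less than $\nu_D(s)+1$. So we are done if the value of some $x_\psi$ is decreased. Otherwise, the value of some $w_i$ is decreased. Consider the normal form of Lemma \ref{lem:monod} at a general point of $D$. Some parameter is divisible by $w_i'$ but not by $u_D$. Indeed, if not, the size of $D$ would be at least that of $E_i$ at every step, contrary to Lemma \ref{lem:monod}(b). Take $t=a$ or $t=b$, according as this parameter is $\mu$ or $\mu'$. By Definition \ref{def:alg}, the exponent of $w_i'$ in $t$ exceeds that of $u_D$. Moreover, $t$ occurs in $s$, either in $\Psi$ or in $s_0$. The corresponding term shows that $\nu_D^-(s)<\nu_D(s)$.

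We apply Lemma \ref{lem:clean}. Then $(u,v,w'',x'')$ are coordinates for the old charts, and so also for the new ones. In a new chart, homogeneity gives
\[
u^{-Md_F}s=s_0+\sum_\psi x''_\psi\,\psi ,
\]
where the monomials are now taken in $(u,v,w'')$, and $\gamma$ is replaced by $u^{M\lambda(a)}\gamma$. By Lemma \ref{lem:monod}(c) and (E), $\beta$ is a unit. By (I), the restriction of $\gamma$ to $\oT$ is a unit times a Laurent monomial in the $u_D$, perhaps times a further coordinate. By (E), the other terms of $\gamma$ are divisible by a high power of $u$. So, after changing that coordinate, $u^{M\lambda(a)}\gamma$ is a monomial times a unit. We remove the units as in Lemma \ref{lem:nf}.

Thus $(X,E)$ is standard or exceptional along $\partial T$. Its rank and its set $I$ are those of $T$, by Lemma \ref{lem:monod}(a),(b). The last assertion of the theorem follows from the choice of lifts.
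\end{proof}

\section{A finite list in up to nine variables}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:six}]
Let $d=\dim X$.
\medskip

\noindent
(I) \emph{Reduction to a hypersurface.} As in \cite[Rem.\,1.4]{BLM}, the algorithm of \cite{BM97,BM08} first removes the points of embedding dimension $>d+1$, by admissible blowings-up that avoid $X^{\nc}$. So we can assume that $X$ is locally a hypersurface in a smooth subvariety $Z$ of its local embedding variety.

Exceptional divisors created from now on are jointly transverse to the strict transforms of $Z$. Those created earlier will never meet the set $U$ below, so they are not among the $E_i$, $i\in I$. Hence $Z$ is transverse to $E$ along any $\oT$ that is snc with $E$. Two choices of $Z$ transverse to $E$ are \'etale locally isomorphic by a general projection, which preserves $E$ and is the identity on $X$. The comparisons of charts in Section \ref{sec:limits} can be made through such isomorphisms, and all centres lie in $X$. So Theorem \ref{thm:limit} applies even if $Z$ exists only locally.
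\medskip

\noindent
(II) \emph{Induction on the rank.} Start with $Q=\emptyset$, and let $U$ be the open set that is to be preserved. We enlarge $Q$ and $U$, using blowings-up whose centres avoid the current $U$. At each stage, $Q$ is closed in $X$, the points of $Q$ are standard or exceptional, and the points of $U\setminus Q$ are standard with no mixed factor of degree $7$.

Suppose that some point of $U\setminus Q$ has more than one sheet. Let $T$ be a connected component of the locus of maximal rank in $U\setminus Q$. By Lemma \ref{lem:rank}, $T$ is a stratum. We apply Theorem \ref{thm:limit}. If no mixed factor of degree $7$ appears, then, by Lemma \ref{lem:rank}, $\partial T$ has a neighbourhood in which all points outside $\oT$ have smaller rank. We add this neighbourhood to $U$, and $\oT$ to $Q$. This decreases either the maximal rank or the number of components on which it is attained.

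After finitely many steps, all points of $U\setminus Q$ are smooth and transverse to $E$. By (R1) and (R2), we make $X\setminus Q$ smooth and transverse to $E$. The centres avoid $U$, so they are closed in $X$.

If $k\leq6$ throughout, then hypothesis (i) of Theorem \ref{thm:limit} always holds. This proves Theorem \ref{thm:six}.

For Theorem \ref{thm:main}, note that a stratum with $I=\emptyset$ has dimension $d+1-k$. The points with $k=d+1$ are isolated, and are simply added to $Q$. For $d\leq8$, every other stratum satisfies (i), (ii) or (iii), unless $d=k=8$ and $I\neq\emptyset$. A mixed factor of degree $7$ can appear only at a double point of a stratum with seven factors of degree $1$, and so only if $d=8$. This proves Theorem \ref{thm:main} for $d\leq7$. For $d=8$, we modify the induction in the following two ways.
\medskip

\noindent
(III) \emph{Eight sheets.} Let $T$ be a curve of nc$8$ points. After Theorem \ref{thm:limit}, each $\xi\in\partial T$ is a product of circulant factors, lying on a single component $(w=0)$ of $E$. Before enlarging $U$, we blow up $\xi$ once more. Let $E_1$ be the new component. Since $f$ is homogeneous in $x$, the normal form on $\oT$ is unchanged. Nearby points with eight sheets that are not on $\oT$ lie on $E_1$, and have $I=\{1\}$.

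Consider a stratum of such points. Its closure lies over $\xi$, and its sheets are the transforms of the sheets at $\xi$. These are defined after adjoining $w^{1/N}$, and $w$ has order $1$ along $E_1$. So every $g_D$ is a multiple of $g_1$, and hypothesis (iv) holds. After we apply Theorem \ref{thm:limit}, the new components act trivially on the sheets. A degenerate cyclic factor loses a sheet where its parameter is nonzero, so nearby points with eight sheets again lie on $E_1$ and have $I=\{1\}$. Therefore (iv) holds for all the remaining strata with eight sheets.
\medskip

\noindent
(IV) \emph{Mixed factors of degree seven.} Let $T$ be a stratum with $k=7$ and $I=\emptyset$, so that $\dim T=2$. After Theorem \ref{thm:limit}, finitely many points $\xi\in\partial T$ have a mixed circulant factor of degree $7$. Each is \'etale isomorphic to the origin of one fixed pair in $\IA^9$, with $\mu=w_1$ and $\mu'=w_2$.

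Before enlarging $U$, we blow up every boundary curve of $\oT$ once more. The normal forms along $\oT$ are unchanged. At least one of the two curves through $\xi$ has been blown up. So, if $E_1,E_2$ now denote the two components through the corresponding point of $\oT$, then $E_1\cap E_2$ lies over $\xi$. Near the fibre over $\xi$, the pair $(X,E)$ is one of finitely many fixed models, according to which curves were blown up and in what order.

In each model, we make the following construction once and for all. Let $Q_0$ be the strict transform of $(x=0)$, and let $U_0$ be the coordinate chart containing it. Let $P$ be the set of points of $U_0\setminus Q_0$ with a mixed factor of degree $7$; then $P\subset E_1\cap E_2$. By Lemma \ref{lem:seven}, a component of the maximum locus of $m$ on $P$ is a stratum with $I=\{1,2\}$. We apply Theorem \ref{thm:limit}(ii) and enlarge $Q_0,U_0$ as in (II). The new components act trivially on the sheets, so $P$ stays in $E_1\cap E_2$. By Lemma \ref{lem:seven}, the new points of $U_0\setminus Q_0$ are good, and those in $P$ have smaller $m$. So $P$ is empty after finitely many steps.

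All centres in this construction lie over the origin. We can therefore perform the same blowings-up over each point $\xi$. We add to $Q$ both $\oT$ and the closed sets obtained over the points $\xi$, and we add to $U$ small neighbourhoods of these sets and of $\partial T$. The new points of $U\setminus Q$ are standard, with no mixed factor of degree $7$. They have $k\leq7$ and $m<7$, so their rank is less than that of $T$, and the induction continues.

Exceptional singularities arise only in this step. They are those of finitely many fixed varieties, each covered along its exceptional points by finitely many normal forms \eqref{eq:exc}. So $\deg\gamma$ is bounded independently of $X$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT}
D. Abramovich and M. Temkin, \emph{Partial desingularization up to normal-crossings in characteristic 0 and 2}, arXiv:2602.15612.

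\bibitem{BBB}
A. Belotto da Silva, F. Bernard and E. Bierstone, \emph{Formal splitting and stack-theoretic normal crossings desingularization}, arXiv:2603.19365.

\bibitem{BB}
A. Belotto da Silva and E. Bierstone, \emph{Group-circulant singularities and partial desingularization preserving normal crossings}, arXiv:2602.09114.

\bibitem{BBR}
A. Belotto da Silva, E. Bierstone and R. Ronzon Lavie, \emph{Partial desingularization}, arXiv:2211.15713.

\bibitem{BLM}
E. Bierstone, P. Lairez and P.D. Milman, \emph{Resolution except for minimal singularities II. The case of four variables}, Adv. Math. \textbf{231} (2012), 3003--3021.

\bibitem{BM97}
E. Bierstone and P.D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem{BM08}
E. Bierstone and P.D. Milman, \emph{Functoriality in resolution of singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 609--639.

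\bibitem{BM12}
E. Bierstone and P.D. Milman, \emph{Resolution except for minimal singularities I}, Adv. Math. \textbf{231} (2012), 3022--3053.

\bibitem{BV}
E. Bierstone and F. Vera Pacheco, \emph{Desingularization preserving stable simple normal crossings}, Israel J. Math. \textbf{206} (2015), 233--280.

\bibitem{SGA}
A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem{Ko}
J. Koll\'ar, \emph{Semi log resolutions}, arXiv:0812.3592.

\bibitem{To}
F. Tonini, \emph{Stacks of ramified covers under diagonalizable group schemes}, Int. Math. Res. Not. (2014), no. 8, 2165--2244.

\bibitem{Wl}
J. W{\l}odarczyk, \emph{Resolution except for the normal-crossing locus and Galois actions}, arXiv:2602.14266.

\end{thebibliography}

\end{document}
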